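# A short proof of the Pasemann–Stannat theorem on drift estimation for semilinear SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasemann and Stannat proved consistency, convergence rates and asymptotic normality for three spectral estimators of the diffusivity of a semilinear SPDE. Their proof compares the solution with an Ornstein–Uhlenbeck process. We show that the comparison is unnecessary. One application of Itô's formula to the observed modes gives both the growth of the observed information and the regularity needed for the bias terms. We also give an elementary proof of the well-posedness result on which the theorem rests. Two slips in the printed statement are corrected.

## 1. Previous results and what is new

Estimating the leading drift coefficient of a linear SPDE from its first $N$ Fourier modes goes back to Huebner, Khasminskii and Rozovskii [HKR, HR]. Cialenco and Glatt-Holtz [CG] treated the two-dimensional Navier–Stokes equations and introduced the three estimators studied here. Pasemann and Stannat [PS, Theorem 1.2] proved the general semilinear theorem.

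The main difficulty is the exact growth in $N$ of the estimators' common denominator, the *observed information*. All proofs I know use the splitting method of [CG], surveyed in [C, §2.1.2]. In [PS] it has four stages:

1. Compute second and fourth moments of the linear solution $\overline X$ and prove a law of large numbers (Lemmas 4.1–4.2).
2. Find the exact regularity of $\overline X$ (Proposition 4.3).
3. Prove that $X-\overline X$ is strictly smoother than $\overline X$ (Lemma 4.4 and Appendix A).
4. Transfer the law of large numbers from $\overline X$ to $X$ (Proposition 4.6).

Two further lemmas (4.8–4.9) control the bias. The later paper [PFABS] has a shorter bias estimate under different hypotheses, but it refers to [PS] for the observed information. Splitting is also used for local measurements in [ACP].

The present proof makes three simplifications.

* **One identity replaces the four stages.** Lemma 3 obtains the information from the energy balance of the observed modes. It uses no comparison process, no independence of modes and no moments of the solution.
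* **One Cauchy–Schwarz inequality replaces both bias lemmas.** This is inequality (9).
* **Well-posedness needs no compactness.** Picard iteration and a direct regularity estimate replace the Galerkin scheme, the bounds on time derivatives and the compactness argument. The stochastic convolution appears only here, and only its continuity is used. This part is not needed under Assumption 2 below.

Itô energy balances with exponential martingale bounds are classical in stochastic fluid dynamics [KS]. They were used to estimate viscosity as $T\to\infty$ in [NS]. Here they are applied at fixed $T$, in norms in which the injected energy diverges as $N\to\infty$. The use of the martingale central limit theorem follows [CG, PS], and the bootstrap in Section 5 adapts the a priori estimate of [PS, Appendix A].

No result of these papers is used. We need only finite-dimensional stochastic calculus, basic facts on convergence in law, Gronwall's lemma and Kolmogorov's continuity criterion.

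## 2. The theorem

Let $L$ (the operator $-A$ of [PS]) be self-adjoint on a real Hilbert space $H$. Suppose it has an orthonormal eigenbasis $(\Phi_k)$ with eigenvalues
$$0<\lambda_1\le\lambda_2\le\cdots,\qquad \lambda_k\sim\Lambda k^\beta\quad(\Lambda,\beta>0).$$
Write $x_k$ for the coordinates of $x$, put $\langle x,y\rangle=\sum_k x_ky_k$, and let $P_N$ project onto the first $N$ modes. For $s\in\mathbb R$, let $H^s$ be the space with norm $|x|_s^2=\sum_k\lambda_k^{2s}x_k^2$. Put
$$\|u\|_s^2=\int_0^T|u_t|_s^2\,dt,\qquad R(s)=C([0,T];H^s)\cap L^2(0,T;H^{s+1/2}).$$

Consider
$$dX_t=(-\theta LX_t+F(t,X_t))\,dt+L^{-\gamma}dW_t,\qquad 0\le t\le T.\tag{1}$$
Here $\theta>0$, $W$ is a cylindrical Wiener process, and $F:[0,T]\times H^{1/2}\to H^{-1/2}$ is measurable. A *solution* is an adapted process with paths in $R(0)$ that satisfies (1) in $H^{-1/2}$. Set
$$\rho^*=\gamma-\frac1{2\beta},\qquad \nu=\frac{1+\beta^{-1}}2 .$$
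As in [PS], $L^{-\gamma}$ is Hilbert–Schmidt, that is, $\rho^*>0$.

**Estimators.** Write $X^N=P_NX$, and write $F(U)$ for the process $F(t,U_t)$. For a parameter $\alpha\in\mathbb R$, define
$$\hat\theta^{\rm lin}_N=-\frac{\int_0^T\langle L^{1+2\alpha}X^N_t,dX^N_t\rangle}{\|X^N\|_{1+\alpha}^2},\qquad 
B_N(G)=\frac{\int_0^T\langle L^{1+2\alpha}X^N_t,G_t\rangle\,dt}{\|X^N\|_{1+\alpha}^2},$$
$$\hat\theta^{\rm full}_N=\hat\theta^{\rm lin}_N+B_N(F(X)),\qquad 
\hat\theta^{\rm part}_N=\hat\theta^{\rm lin}_N+B_N(F(X^N)).$$
The denominator is a.s. positive, because the first mode has nonzero quadratic variation.

**Conditions.** In the following conditions, $\rho\ge0$, $f\in L^1(0,T)$, and $g,h,b$ are nonnegative continuous functions. These functions may depend on $\rho$. The inequalities are required for all $t\in[0,T]$, $u,v\in H^{\rho+1/2}$ and $w\in\bigcap_sH^s$.

* $(S_\rho)$: for some $\epsilon_\rho\ge\frac12$, $\ |F(t,v)|^2_{\rho-1/2+\epsilon_\rho}\le(f(t)+|v|^4_{\rho+1/2})\,g(|v|_\rho)$.
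* $(S'_\rho)$: for some $\epsilon_\rho>0$, $\ |F(t,v)|^2_{\rho-1/2+\epsilon_\rho}\le(f(t)+|v|^2_{\rho+1/2})\,g(|v|_\rho)$.
* $(T_\rho)$: for some $\delta_\rho>0$, $\ |F(t,u)-F(t,v)|^2_{\rho-1/2}\le h(|u|_\rho,|v|_\rho)\,|u-v|^2_{\rho+1/2-\delta_\rho}$.
* $(C_\rho)$: $\ \langle F(t,w+v),w\rangle\le(1+|w|_0^2)\,b(|v|_{\rho+1/2})$.

**Assumption 1.** Condition $(S_\rho)$ holds for all $\rho\in[0,\rho^*)$. Conditions $(C_{\rho_1})$ and $(T_{\rho_2})$ hold for some $\rho_1,\rho_2\in[0,\rho^*)$, with $\delta_{\rho_2}\ge\frac12$. In this case $\eta$ denotes any number with $0<\eta<\sup_{0\le\rho<\rho^*}(\rho+\epsilon_\rho-\rho^*)$.

**Assumption 2.** For some $\rho\in[0,\rho^*)$, $X$ is a solution with paths in $R(\rho)$, and $(S'_\rho)$ holds with $\eta:=\rho+\epsilon_\rho-\rho^*>0$.

**Initial value (I).** Under Assumption 1, $X_0\in H^s$ for all $s<\rho^*+\frac12$. Under Assumption 2, $X_0\in H^{\rho^*}$.

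**Theorem 1.** *Suppose that Assumption 1 or 2 holds, together with* (I). *Let $\alpha>\gamma-\nu/2$.*

*(i) All three estimators converge to $\theta$ in probability.*

*(ii) We have*
$$N^{\frac{\beta+1}2}(\hat\theta^{\rm full}_N-\theta)\Rightarrow\mathcal N(0,\Sigma),\qquad
\Sigma=\frac{2\theta\,(\beta(2\alpha-2\gamma+1)+1)^2}{T\Lambda\,(\beta(4\alpha-4\gamma+1)+1)}.\tag{2}$$

*(iii) Suppose $(T_\rho)$ holds for some $\rho\in[0,\rho^*)$. If $\delta_\rho>\nu$, then (2) holds for $\hat\theta^{\rm part}_N$. Otherwise $N^a(\hat\theta^{\rm part}_N-\theta)\to0$ in probability for every $a<\beta\delta_\rho$.*

*(iv) Let $\hat\theta_N$ be $\hat\theta^{\rm part}_N$ or $\hat\theta^{\rm lin}_N$. If $\eta>\nu$, then (2) holds for $\hat\theta_N$. Otherwise $N^a(\hat\theta_N-\theta)\to0$ in probability for every $a<\beta\eta$.*

Under Assumption 1, the process $X$ is supplied by the following result. Its proof, in Section 5, is independent of Sections 3 and 4.

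**Proposition 2.** *Under Assumption 1 and* (I), *equation (1) has a pathwise unique solution on any stochastic basis. Almost surely, $\sup_t|X_t|_{\rho+1/2}<\infty$ for all $\rho<\rho^*$.*

**Relation to the printed statement.** Theorem 1 is [PS, Theorem 1.2] with the range $\alpha>\gamma-\nu/4$ enlarged to $\alpha>\gamma-\nu/2$. This is the whole range in which the denominator of $\Sigma$ is positive, and for $\beta=1$ it is the range in [CG]. We do not need the continuity clause in their $(C_\rho)$, nor uniqueness in law in their Assumption 2.

There are also two corrections. Section 6 shows that the statement is false without them.

* The variance is printed with $\Lambda^{2\alpha-2\gamma+1}$ in place of $\Lambda$. The two agree when $\alpha=\gamma$.
* Regularity of $X_0$ is used in [PS] but not listed as a hypothesis. Their theorem takes $\eta$ from their Proposition 1.1, which asserts $X-\overline X\in R(\rho^*+\eta)$ with $\overline X_0=0$. At $t=0$ this requires $X_0\in H^{\rho^*+\eta}$ for every admissible $\eta$, which implies (I). So (I) excludes no case covered by their proof.

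## 3. The energy lemma

For positive, possibly random $a_N$, we write $\xi_N=O_P(a_N)$ if $\xi_N/a_N$ is tight. We write $\xi_N=o_P(a_N)$ if $\xi_N/a_N\to0$ in probability.

We use two textbook facts about continuous local martingales that start at $0$.

**(M1)** *For $c,x>0$, $\ \mathbb P\big(\sup_t(|M_t|-c\langle M\rangle_t)>x\big)\le2e^{-2cx}$.*

This is the maximal inequality for the positive supermartingales $\exp(\pm2cM-2c^2\langle M\rangle)$.

**(M2)** *If $\langle M^N\rangle_T$ tends in probability to a constant $v$, then $M^N_T\Rightarrow\mathcal N(0,v)$.*

To see this, stop $M^N$ when its bracket reaches $v+1$. This changes $M_T^N$ with probability tending to $0$. Now $\exp(i\xi M^N+\xi^2\langle M^N\rangle/2)$ is a bounded martingale with mean $1$. Bounded convergence gives $\mathbb Ee^{i\xi M^N_T}\to e^{-\xi^2v/2}$.

The next lemma says that, in a sufficiently strong norm, almost all the energy put into the first $N$ modes is dissipated by the term $\theta L$.

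**Lemma 3.** *Let $X$ be a solution with $\|F(X)\|_{\rho^*-1/2}<\infty$ a.s. Fix $s\in\mathbb R$ and put*
$$I_N=\|X^N\|^2_{s+1/2},\qquad q_N=\sum_{k\le N}\lambda_k^{2s-2\gamma},\qquad Q_N=|X_0^N|_s^2+Tq_N .$$

*(a) If $s<\rho^*$ and $X_0\in H^s$, then $\sup_t|X_t|_s+\|X\|_{s+1/2}<\infty$ a.s.*

*(b) If $s>\rho^*$, then $2\theta I_N/Q_N\to1$ in probability.*

*Proof.* Itô's formula in $\mathbb R^N$ gives
$$|X^N_t|_s^2+2\theta\int_0^t|X^N_u|^2_{s+1/2}\,du=|X_0^N|_s^2+tq_N+2r_t,\tag{3}$$
where
$$r_t=\int_0^t\langle L^{2s}X^N_u,F(u,X_u)\rangle\,du+M_t,\qquad M_t=\int_0^t\langle L^{2s-\gamma}X^N_u,dW_u\rangle .$$

Fix $\varepsilon>0$. The first term of $r_t$ has absolute value at most $\varepsilon I_N+\varepsilon^{-1}\|P_NF(X)\|^2_{s-1/2}$. For the second term,
$$\langle M\rangle_T\le m_NI_N,\qquad m_N:=\max_{k\le N}\lambda_k^{2s-2\gamma-1}.$$
So (M1) with $c=\varepsilon/m_N$ gives $\sup_t|M_t|\le\varepsilon I_N+O_P(m_N)$. Hence
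$$\sup_t|r_t|\le2\varepsilon I_N+O_P(p_N),\qquad p_N:=m_N+\|P_NF(X)\|^2_{s-1/2}.\tag{4}$$

In case (a), $p_N$ and $Q_N$ are a.s. bounded, and $Q_N\ge Tq_1>0$. In case (b),
$$q_N\sim\frac{\Lambda^{-1/\beta}}{2\beta(s-\rho^*)}\,\lambda_N^{2(s-\rho^*)},\tag{5}$$
and $p_N=o(q_N)$ a.s. Indeed, $m_N=o(q_N)$ because $\gamma>\rho^*$. Moreover, by dominated convergence,
$$\frac{\|P_NF(X)\|^2_{s-1/2}}{\lambda_N^{2(s-\rho^*)}}=\sum_{k\le N}\Big(\frac{\lambda_k}{\lambda_N}\Big)^{2(s-\rho^*)}\lambda_k^{2\rho^*-1}\int_0^TF_k(t,X_t)^2\,dt\longrightarrow0 .$$

Thus $p_N=O_P(Q_N)$ in both cases. Taking $\varepsilon=\theta/4$ in (4) and $t=T$ in (3) gives $\theta I_N\le Q_N+O_P(p_N)$. Inserting this into (4) and (3), we get
$$\sup_t|X^N_t|^2_s+I_N=O_P(Q_N).$$

(a) The left side increases with $N$ and is tight. It is therefore a.s. bounded, which proves the claim.

(b) Since $I_N=O_P(Q_N)$ and $\varepsilon$ is arbitrary, (4) gives $\sup_t|r_t|=o_P(Q_N)$. Likewise $\|X^N\|_s^2=o_P(Q_N)$, because $Q_N\to\infty$ and, for every fixed $K$,
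$$\|X^N\|_s^2\le\|X^K\|_s^2+\lambda_K^{-1}I_N .$$
Let $0<\varepsilon<1$. Average (3) over $t\in[(1-\varepsilon)T,T]$ for a lower bound, and take $t=T$ for an upper bound:
$$(1-\varepsilon)Q_N-\frac{\|X^N\|_s^2}{\varepsilon T}-2\sup_t|r_t|\ \le\ 2\theta I_N\ \le\ Q_N+2\sup_t|r_t| .$$
Divide by $Q_N$, let $N\to\infty$, and then let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

**Step 1: the information.** Almost surely,
$$\|F(X)\|_{\rho^*-1/2+\eta}+\sup_N\|F(X^N)\|_{\rho^*-1/2+\eta}<\infty.\tag{6}$$
Under Assumption 2 this is immediate from $(S'_\rho)$, since $X\in R(\rho)$ and $P_N$ contracts every norm $|\cdot|_s$. Under Assumption 1, choose $\rho\in[0,\rho^*)$ with $\rho+\epsilon_\rho\ge\rho^*+\eta$, and use $(S_\rho)$ and Proposition 2.

So Lemma 3 applies. Take $s=\rho^*+u$ with $u>0$. Since $X_0\in H^{\rho^*}$, the dominated convergence argument above gives $|X_0^N|_s^2=o(q_N)$. Lemma 3(b) and (5) now yield, for every $u>0$,
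$$\lambda_N^{-2u}\,\|X^N\|^2_{\rho^*+1/2+u}\xrightarrow{\ \mathbb P\ }\frac{c_0}{u},\qquad c_0:=\frac{T\Lambda^{-1/\beta}}{4\beta\theta}.\tag{7}$$

**Step 2: the full estimator.** Put $\kappa=\alpha-\gamma+\nu$. The hypothesis on $\alpha$ says that $2\kappa>\nu$. Also,
$$1+\alpha=\rho^*+\tfrac12+\kappa,\qquad 1+2\alpha-\gamma=\rho^*+\tfrac12+(2\kappa-\nu).$$
Substituting (1) into the estimator gives
$$\lambda_N^{\nu}(\hat\theta^{\rm full}_N-\theta)=-\frac{\lambda_N^{-(2\kappa-\nu)}\int_0^T\langle L^{1+2\alpha-\gamma}X^N_t,dW_t\rangle}{\lambda_N^{-2\kappa}\,\|X^N\|^2_{1+\alpha}}.\tag{8}$$
By (7), the denominator tends to $c_0/\kappa$, and the bracket of the numerator tends to $c_0/(2\kappa-\nu)$. By (M2) and Slutsky's lemma, (8) converges in law to a centred normal variable with variance $\kappa^2/(c_0(2\kappa-\nu))$.

Since $\lambda_N^\nu\sim\Lambda^\nu N^{(\beta+1)/2}$, the variance in the normalisation of (2) is
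$$\frac{\kappa^2}{c_0\Lambda^{2\nu}(2\kappa-\nu)}=\frac{2\theta\,(2\beta\kappa)^2}{T\Lambda\cdot2\beta(2\kappa-\nu)}=\Sigma .$$
This proves (ii).

**Step 3: the bias.** Let $\zeta<2\kappa$ be any real number. Since $1+2\alpha=2\rho^*+2\kappa$, Cauchy–Schwarz and (7) give
$$|B_N(G)|\le\frac{\|X^N\|_{\rho^*+1/2+(2\kappa-\zeta)}}{\|X^N\|^2_{\rho^*+1/2+\kappa}}\,\|G\|_{\rho^*-1/2+\zeta}=O_P(\lambda_N^{-\zeta})\,\|G\|_{\rho^*-1/2+\zeta}.\tag{9}$$
The $O_P$ factor does not depend on $G$. By (6) and (9),
$$|\hat\theta_N^{\rm lin}-\hat\theta_N^{\rm full}|+|\hat\theta_N^{\rm part}-\hat\theta_N^{\rm full}|=O_P(\lambda_N^{-\zeta})\quad\text{for all }\zeta<\min(\eta,2\kappa).\tag{10}$$

Now suppose that $(T_\rho)$ holds, and let $\rho<s<\rho^*$. By Lemma 3(a), $\sup_t|X_t|_\rho$ and $\|X\|_{s+1/2}$ are finite. Hence, for an a.s. finite $C$ independent of $N$,
$$\|F(X^N)-F(X)\|_{\rho-1/2}\le C\|X-X^N\|_{\rho+1/2-\delta_\rho}\le C\lambda_N^{\rho-s-\delta_\rho}\|X\|_{s+1/2}.$$
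Apply (9) with $\zeta=\rho-\rho^*$ and $G=F(X^N)-F(X)$. It gives $B_N(G)=O_P(\lambda_N^{\rho^*-s-\delta_\rho})$. Since $s$ may be arbitrarily close to $\rho^*$,
$$\hat\theta_N^{\rm part}-\hat\theta_N^{\rm full}=O_P(\lambda_N^{-\zeta})\quad\text{for all }\zeta<\delta_\rho.\tag{11}$$

**Step 4: conclusion.** If $\eta>\nu$, we may take $\zeta>\nu$ in (10). Then (2) passes to the other two estimators by Slutsky's lemma.

If $\eta\le\nu$ and $a<\beta\eta$, take $\zeta\in(a/\beta,\eta)$. By (10) and Step 2, both estimators have error $O_P(\lambda_N^{-\zeta})=o_P(N^{-a})$.

This proves (iv). The same argument with (11) proves (iii). Finally, (i) follows from (ii) and (iv). ∎

## 5. Proof of Proposition 2

**Reduction to a pathwise equation.** Put
$$Z_t=e^{-\theta tL}X_0+\overline X_t,\qquad \overline X_t=\int_0^te^{-\theta(t-u)L}L^{-\gamma}dW_u .$$
Let $\rho<\rho^*$ and $0<\chi<\min(1,2(\rho^*-\rho))$. The Itô isometry gives
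$$\mathbb E|\overline X_t-\overline X_u|^2_{\rho+1/2}\le\theta^{-1}\sum_k\lambda_k^{2\rho-2\gamma}\big(1-e^{-\theta\lambda_k|t-u|}\big)\le C|t-u|^\chi .$$
The increments are Gaussian, so their $2p$-th moments are at most $C_p|t-u|^{p\chi}$. Kolmogorov's criterion applies once $p\chi>1$. Together with (I), it shows that almost surely $Z\in C([0,T];H^{\rho+1/2})$ for all $\rho<\rho^*$.

Fix such a path. Constants below may depend on it. In terms of $Y=X-Z$, equation (1) reads, coordinate by coordinate,
$$Y'=-\theta LY+F(t,Z+Y),\qquad Y_0=0.\tag{12}$$
Call a solution of (12) on $[0,\tau)$, $\tau\le T$, *$\rho$-bounded* if
$$\sup_{t<\tau}|Y_t|_\rho^2+\int_0^\tau|Y_t|^2_{\rho+1/2}\,dt<\infty .$$

**Regularity.** *A $0$-bounded solution is $(\rho+\frac12)$-bounded for every $\rho<\rho^*$.*

By iteration, it suffices to show that $\rho$-bounded implies $(\rho+\frac12)$-bounded when $0\le\rho<\rho^*$. Put $y=L^\rho Y$ and $w=L^\rho F(Z+Y)$. By $(S_\rho)$ and $\epsilon_\rho\ge\frac12$,
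$$|w|_0^2\le\varphi\cdot(1+|y|^2_{1/2}),\qquad\text{where }\ \varphi:=C(1+|f|+|y|_{1/2}^2)\in L^1(0,\tau).$$
In particular, $|w|_0\in L^1(0,\tau)$. For $K>0$, set $\mu_k=\min(\lambda_k,K)$ and
$$E=\sum_k\mu_ky_k^2,\qquad D=\sum_k\lambda_k\mu_ky_k^2,\qquad J=\sum_k\mu_k^2y_k^2 .$$
Comparing terms shows that $J\le D$, $J\le KE$ and $|y|_{1/2}^2\le E+D/K$. Hence
$$J(1+|y|^2_{1/2})\le D(1+2E).$$

Multiply $y_k'=-\theta\lambda_ky_k+w_k$ by $2\mu_ky_k$ and sum over $k$. This is legitimate in integrated form, since $\mu_k\le K$, $|y|_0$ is bounded and $|w|_0$ is integrable. We obtain
$$E'+2\theta D\le2\sqrt J\,|w|_0\le2\sqrt{\varphi D(1+2E)}\le\theta D+\theta^{-1}\varphi\,(1+2E).$$
As $E(0)=0$, Gronwall's lemma bounds $\sup_{t<\tau}E+\int_0^\tau D\,dt$ independently of $K$. Letting $K\to\infty$ proves the claim.

**Uniqueness.** Put $\sigma=\rho_2$. For $w\in L^2(0,T;H^{\sigma-1/2})$, the solution of $y'=-\theta Ly+w$, $y_0=0$, satisfies
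$$|y_t|_\sigma^2+\theta\int_0^t|y_u|^2_{\sigma+1/2}\,du\le\theta^{-1}\int_0^t|w_u|^2_{\sigma-1/2}\,du.\tag{13}$$
This follows by summing $(y_k^2)'+\theta\lambda_ky_k^2\le w_k^2/(\theta\lambda_k)$ with weights $\lambda_k^{2\sigma}$. Applying (13) to $y-P_Ny$ shows that $y\in R(\sigma)$.

By $(T_\sigma)$ and $\delta_\sigma\ge\frac12$,
$$|F(t,Z_t+y)-F(t,Z_t+\tilde y)|_{\sigma-1/2}\le C_n|y-\tilde y|_\sigma\tag{14}$$
whenever $y,\tilde y\in H^{\sigma+1/2}$ and $|y|_\sigma,|\tilde y|_\sigma\le n$. By (13), (14) and Gronwall's lemma, two $\sigma$-bounded solutions of (12) agree on their common interval. By the regularity claim, so do two $0$-bounded solutions.

**Existence.** Let $\pi_n$ be the radial retraction onto the ball of radius $n$ in $H^\sigma$. It is $1$-Lipschitz and preserves $H^{\sigma+1/2}$. Replace the nonlinearity in (12) by $F(t,Z+\pi_nY)$.

By $(S_\sigma)$, we have $\|F(Z)\|_{\sigma-1/2}<\infty$. By (13) and (14), the Picard iterates starting from $0$ have successive differences of squared $R(\sigma)$-norm at most $C^{j+1}/j!$. They therefore converge to a solution $Y^n\in R(\sigma)$ of the truncated equation. This solution is adapted, because the iterates are. It solves (12) until the first time $\tau_n$ at which $|Y^n|_\sigma=n$.

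Suppose that such a time $\tau_n\le T$ exists for every $n$. By uniqueness and continuity, the $\tau_n$ increase strictly. The $Y^n$ then patch together to a solution $Y$ on $[0,\sup_n\tau_n)$ with $|Y_{\tau_n}|_\sigma=n$.

Apply $(C_{\rho_1})$ with $w=P_NY_t$ and $v=Z_t$, and let $N\to\infty$ using (14). For almost every $t$ this gives
$$\frac d{dt}|Y_t|_0^2+2\theta|Y_t|^2_{1/2}=2\langle F(t,Z_t+Y_t),Y_t\rangle\le C(1+|Y_t|_0^2).$$
By Gronwall's lemma, $Y$ is $0$-bounded. By the regularity claim it is $\sigma$-bounded, which contradicts $|Y_{\tau_n}|_\sigma=n$.

So some $Y^n$ solves (12) on all of $[0,T]$, and by uniqueness the sequence $(Y^n)$ is eventually constant. Then $X=Z+\lim_nY^n$ is an adapted solution of (1). The regularity claim gives $\sup_t|X_t|_{\rho+1/2}<\infty$ for all $\rho<\rho^*$, with $t=T$ covered by Fatou's lemma. ∎

By interpolation, $X\in R(\rho)$ for all $\rho<\rho^*$. The construction gives $X$ as a fixed measurable function of $(X_0,W)$, so its law is unique too.

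## 6. Why the two corrections are needed

**The power of $\Lambda$.** The proof in [PS, §4.3] arrives at the variance $C^{\mathbb E}_{2\alpha-\gamma}/(C^{\mathbb E}_\alpha)^2$, where
$$C^{\mathbb E}_\alpha=\frac{T\Lambda^{2\alpha-2\gamma+1}}{2\theta(\beta(2\alpha-2\gamma+1)+1)} .$$
This quotient equals our $\Sigma$. The printed power of $\Lambda$ is a slip in the final simplification.

**The initial value.** Take $F=0$, $\alpha=\gamma$ and $X_0=\sum_k\lambda_k^{-\gamma}\Phi_k$. Then $X_0\in H^\rho$ for every $\rho<\rho^*$, and Assumptions 1 and 2 both hold. However, $X_0\notin H^{\rho^*}$.

In Lemma 3 we now have $Q_N=(T+1)q_N$. So (7) and Step 2 hold with $T+1$ in place of $T$ in $c_0$. The limiting variance is therefore $\Sigma T/(T+1)$ rather than $\Sigma$. Thus (ii) is false without a hypothesis on $X_0$, and under Assumption 2 the exponent $\rho^*$ in (I) cannot be lowered.
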